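\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathrm{SG}(l)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\En}{\mathcal{E}^l}

\begin{document}

\title{Brownian motions on the $l$-level Sierpinski gaskets:\\ A short proof of the Euclidean scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon, Hambly and Kumagai proved that Brownian motion on the $d$-dimensional $l$-level Sierpinski gasket, suitably slowed down, converges as $l\to\infty$ to reflected Brownian motion on a simplex. We give a short proof of this theorem, valid for every $d\geq 2$ and for arbitrary starting points. The drift of the embedded random walk is always an inward normal to the simplex, so convexity reduces the problem to the martingale central limit theorem. No heat kernel estimate, Harnack inequality or sharp resistance estimate is needed. We also recover the accompanying local limit theorem by an $L^2$ argument that avoids H\"older estimates.
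\end{abstract}

\section{Introduction}

The $l$-level Sierpinski gaskets fill out a simplex as $l$ grows, and yet Brownian motion on each of them is sub-diffusive. Which of these features prevails in the limit depends on what is measured. Following work in the physics literature \cite{MSS}, Hambly and Kumagai \cite{HK} showed that the walk dimensions of the $d$-dimensional gaskets tend to $d$, which for $d\geq3$ is not the Euclidean value. On the other hand, Croydon, Hambly and Kumagai \cite{CHK} found a time scale on which the sample paths converge to those of ordinary reflected Brownian motion. The purpose of this article is to give an elementary proof of the latter result.

To state it, we need a little notation; details are given in Section \ref{sec2}. Fix $d\geq2$, and let $\Delta\subseteq\mathbb{R}^d$ be a closed regular simplex with unit sides and a vertex at $0$. For $l\geq2$, let $\SG$ be the $l$-level gasket in $\Delta$, let $N_l$ be its number of first-level cells, and let $\rho_l$ be its resistance scaling factor. We write $X^l$ for Brownian motion on $\SG$, normalised to have mean commute time one between any two vertices of $\Delta$, and $X^\Delta$ for standard Brownian motion on $\Delta$ with normal reflection. Set
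\begin{equation}\label{tau}
\tau^l:=\frac{l^2}{2\rho_lN_l}.
\end{equation}
The case $x_l=0$ of the following statement is the main theorem of \cite{CHK} (Theorem 1.2 there).

\begin{theorem}\label{main}
Suppose $X^l$ is started from $x_l\in\SG$, where $x_l\to x$, and $X^\Delta$ is started from $x$. Then, as $l\to\infty$, the law of $(X^l_{\tau^lt})_{t\geq0}$ converges weakly to that of $(X^\Delta_t)_{t\geq0}$ on $C([0,\infty),\Delta)$, with the topology of locally uniform convergence.
\end{theorem}

Since the walk dimension of $\SG$ is $d_w(l)=\log(\rho_lN_l)/\log l$ (see \cite{HK}), we have $\tau^l=\frac12l^{2-d_w(l)}$. Thus \eqref{tau} is the scaling factor identified in \cite[Theorem 1.3]{CHK}.

As in \cite{CHK}, we observe $X^l$ at its visits to first-level vertices, find the limit of the resulting random walk, and show that the visit times are nearly deterministic. The simplification lies in how the last two steps are carried out.

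For the walk, the argument of \cite{CHK} goes from an isoperimetric bound to a Poincar\'e inequality, then to Gaussian estimates by Delmotte's theorem \cite{Del}, and from there to exit time bounds, a Harnack inequality and H\"older regularity. These feed into a general convergence criterion from \cite{CCK}. We replace all of this with a computation of the mean of one step, see \eqref{normal}. That formula shows that the drift is an inward normal, and also that only $O(l)$ of the first $l^2$ steps are taken from the boundary. Hence the martingale part of the walk converges to Brownian motion, and convexity transfers the convergence to the walk itself.

For the visit times, the key estimate in \cite{CHK} is that the resistance diameter of $\SG$ is bounded uniformly in $l$, which draws on the asymptotics of $\rho_l$ from \cite{HK} and on matching lattice estimates. As there are of order $l^2$ steps to average over, a bound of order $l$ is enough, and this can be proved directly in a few lines.

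The same crude bound leads to a short proof of the local limit theorem \cite[Theorem 1.5]{CHK}. Let $p^l$ and $p^\Delta$ be the transition densities of $X^l$ and $X^\Delta$ with respect to the uniform probability measures $\mu^l$ on $\SG$ and $\mu^\Delta$ on $\Delta$.

\begin{theorem}\label{local}
If $I\subseteq(0,\infty)$ is a compact interval, then
\[\sup_{t\in I}\sup_{x,y\in\SG}\left|p^l_{\tau^lt}(x,y)-p^\Delta_t(x,y)\right|\to0\qquad\text{as }l\to\infty.\]
\end{theorem}

In \cite{CHK}, this is obtained by the method of \cite{CH}, once H\"older estimates have been established in turn for harmonic functions, resolvents and semigroups. We instead write the heat kernel as an inner product of two heat kernels, so that it suffices to approximate each of these in $L^2$.

\begin{remark}
\begin{enumerate}
\item[(a)] The tools we use are classical. The convexity inequality \eqref{tanaka} is a form of one due to Tanaka \cite{Tan}. Proving diffusion limits through the Skorokhod equation is standard in queueing theory. Indeed, our walk is the jump chain of a symmetric closed network with $d+1$ stations and $l$ customers, and reflected Brownian limits for closed networks can be found in \cite{CM}. We do not use those results. Deriving on-diagonal bounds from Poincar\'e inequalities is a version of Nash's method, as in \cite{CHK,KZ}.
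\item[(b)] The longer route of \cite{CHK} gives further information, namely a H\"older modulus for the densities and a better on-diagonal bound than Lemma \ref{diag} below. We do not recover these intermediate estimates.
\end{enumerate}
\end{remark}

Section \ref{sec2} collects the definitions and the standard facts that we assume. Those about gaskets all concern a single value of $l$. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{local} in Section \ref{sec4}. The letters $c$ and $C$ denote positive constants whose values can vary, and which depend only on $d$ and on any parameter shown as a subscript.

\section{Preliminaries}\label{sec2}

\subsection{The simplex and the gaskets}

Let $V_0=\{v_0=0,v_1,\dots,v_d\}$ be the vertex set of $\Delta$, let $o$ be its centre, and put $n_i:=v_i-o$. Write $\lambda(x)=(\lambda_0(x),\dots,\lambda_d(x))$ for the barycentric coordinates of $x$. The map $x\mapsto\lambda(x)/\sqrt2$ is an isometry into $\mathbb{R}^{d+1}$, from which one reads off that, for $y,z,u\in\mathbb{R}^d$,
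\begin{equation}\label{geom}
\sum_in_i=0,\qquad\langle n_i,z-y\rangle=\frac{\lambda_i(z)-\lambda_i(y)}2,\qquad\sum_{i,j}\langle v_j-v_i,u\rangle^2=(d+1)|u|^2.
\end{equation}

Let $\Psi^l$ be the set of maps $\psi(x)=l^{-1}(x+\sum_i\zeta_iv_i)$, where $\zeta_0,\dots,\zeta_d$ are non-negative integers with sum $l-1$. There are $N_l=\binom{l+d-1}{d}\leq l^d$ of these, and $\SG$ is the non-empty compact set with $\SG=\bigcup_{\psi\in\Psi^l}\psi(\SG)$. We call the sets $\psi(\SG)$ \emph{cells}. Each has diameter $1/l$, and has mass $1/N_l$ under the normalised Hausdorff measure $\mu^l$. Distinct cells meet only in
\[V_1^l:=\bigcup_{\psi\in\Psi^l}\psi(V_0)=\left\{y\in\Delta:\:l\lambda(y)\in\mathbb{Z}^{d+1}\right\}.\]
We join two points of $V_1^l$ by an edge if they lie in a common cell, which is then unique. The neighbours of $y$ are thus
\begin{equation}\label{nbrs}
y+l^{-1}(v_j-v_i),\qquad\text{where }\lambda_i(y)>0\text{ and }j\neq i.
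\end{equation}

\subsection{Resistance forms and the two Brownian motions}

The process $X^l$ is the diffusion associated with the standard resistance form $(\En,\mathcal{F}^l)$ on $L^2(\SG,\mu^l)$, see \cite[Chapters 2 and 3]{Kig}. We abbreviate $\En(f,f)$ to $\En(f)$. Both $\En$ and $\mu^l$ are invariant under the symmetries of $\Delta$. A function $f$ lies in $\mathcal{F}^l$ if and only if it is continuous and each $f\circ\psi$ lies in $\mathcal{F}^l$, and then
\begin{equation}\label{ss}
\En(f)=\rho_l\sum_{\psi\in\Psi^l}\En(f\circ\psi).
\end{equation}
The least energy of a function with prescribed values on $V_0$, respectively $V_1^l$, is
\begin{equation}\label{trace}
\frac2{d+1}\sum_{i<j}\left(f(v_i)-f(v_j)\right)^2,\qquad\text{respectively}\qquad\frac{2\rho_l}{d+1}\sum_{\text{edges }\{y,z\}}\left(f(y)-f(z)\right)^2.
\end{equation}
The effective resistance $R^l(x,y)$ is the smallest constant for which
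\begin{equation}\label{res}
\left(f(x)-f(y)\right)^2\leq R^l(x,y)\,\En(f),\qquad\forall f\in\mathcal{F}^l.
\end{equation}
It is a bounded metric on $\SG$, and equals one between distinct points of $V_0$.

We will use three general properties of processes associated with resistance forms, see \cite[Sections 4, 9 and 10]{Kigq} and \cite[Chapter 4]{FOT}. Let $A\subseteq\SG$ be finite and non-empty, let $\sigma_A$ be its hitting time, and write $\Prob_x,\E_x$ when the starting point is $x$. First, the least energy extension of $f:A\to\mathbb{R}$ is $x\mapsto\E_xf(X^l_{\sigma_A})$. Second, if $x\notin A$ and $h$ has least energy subject to $h(x)=1$ and $h|_A=0$, then $h/\En(h)$ is the Green function with pole $x$ of the process killed on $A$. In particular,
\begin{equation}\label{green}
\E_x\sigma_A=\frac{\int h\,d\mu^l}{\En(h)}.
\end{equation}
Third, $X^l$ has a symmetric, jointly continuous transition density, which by the spectral theorem satisfies
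\begin{equation}\label{spec}
\En\left(p^l_t(x,\cdot)\right)\leq t^{-1}p^l_t(x,x).
\end{equation}

As for the limit, let $W$ be a standard Brownian motion in $\mathbb{R}^d$ started from $x\in\Delta$. By \cite{Tan}, there is a unique continuous process $K$ of locally bounded variation, with $K_0=0$, such that $X^\Delta:=W+K$ stays in $\Delta$ and $K$ moves only along inward normals at $X^\Delta$. The last condition means that $dK_t=\mathbf{n}_t\,d|K|_t$, where $|K|_t$ is the total variation on $[0,t]$ and, for $d|K|$-almost every $t$,
\begin{equation}\label{skor}
\langle\mathbf{n}_t,z-X^\Delta_t\rangle\geq0,\qquad\forall z\in\Delta.
\end{equation}
This is reflected Brownian motion on $\Delta$. Its transition density $p^\Delta$ is the Neumann heat kernel, which is symmetric and continuous on $(0,\infty)\times\Delta\times\Delta$, see \cite{BH1,BH2}. Transition densities play no part until Section \ref{sec4}.

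\subsection{The embedded random walk}

Let $T^l_0:=\sigma_{V_1^l}$, and define
\[Y^l_n:=X^l_{T^l_n},\qquad T^l_{n+1}:=\inf\left\{t>T^l_n:\:X^l_t\in V_1^l\setminus\{Y^l_n\}\right\}.\]
By \eqref{trace}, the least energy extension of a function on $V_1^l\setminus\{y\}$ takes at $y$ the average of its values at the neighbours of $y$. Hence $Y^l$ is the simple random walk on $V_1^l$.

To study it, we will apply the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Let $(M^l_n)_{n\geq0}$ be $\mathbb{R}^d$-valued martingales with increments bounded by $C/l$, and with $M^l_0\to x$ in probability. Suppose that, for each $t$, the sum of the conditional covariance matrices of the first $\lfloor dl^2t\rfloor$ increments converges in probability to $t\,\mathrm{Id}$. Then $(M^l_{\lfloor dl^2t\rfloor})_{t\geq0}$ converges in distribution, in the Skorokhod topology, to standard Brownian motion started from $x$.

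\section{Proof of Theorem \ref{main}}\label{sec3}

Throughout this section, the starting points are as in Theorem \ref{main}. Note that $|Y^l_0-x_l|\leq1/l$. We begin with the walk.

\begin{propn}\label{walk}
The processes $Z^l_t:=Y^l_{\lfloor dl^2t\rfloor}$ converge in distribution to $X^\Delta$ in the Skorokhod space $D([0,\infty),\Delta)$.
\end{propn}

\begin{proof}
\emph{The drift.} Let $b(y)$ be the mean displacement in one step from $y\in V_1^l$, and let $S:=\{i:\lambda_i(y)>0\}$. For fixed $i$, the average of $v_j-v_i=n_j-n_i$ over $j\neq i$ is $-\frac{d+1}dn_i$. So, by \eqref{nbrs} and \eqref{geom},
\[b(y)=-\frac{d+1}{dl|S|}\sum_{i\in S}n_i=\frac{d+1}{dl|S|}\sum_{i\notin S}n_i.\]
Thus $b$ vanishes off $\partial\Delta$, and a second use of \eqref{geom} gives
\begin{equation}\label{normal}
\langle b(y),z-y\rangle=\frac{d+1}{2dl|S|}\sum_{i\notin S}\lambda_i(z)\geq0,\qquad\forall z\in\Delta.
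\end{equation}
When $y\in\partial\Delta$ and $z=o$, this quantity is at least $1/(2d^2l)$. Since every step has length $1/l$, it follows that
\[\E\left(|Y^l_{n+1}-o|^2-|Y^l_n-o|^2\right)=\frac1{l^2}-2\,\E\langle b(Y^l_n),o-Y^l_n\rangle\leq\frac1{l^2}-\frac{\Prob(Y^l_n\in\partial\Delta)}{d^2l}.\]
Summing over $n$, we find that, for each $T\in\mathbb{N}$,
\begin{equation}\label{visits}
\E\,\#\left\{n<dl^2T:\:Y^l_n\in\partial\Delta\right\}\leq d^2(1+dT)\,l.
\end{equation}

\emph{The martingale part.} Write $Z^l=W^l+K^l$, where $K^l_t:=dl^2\int_0^tb(Z^l_s)\,ds$. As $|b|\leq l^{-1}\mathbf{1}_{\partial\Delta}$, the bound \eqref{visits} gives $\E|K^l|_T\leq C_T$. Moreover, $W^l_t$ is within $1/l$ of $M^l_{\lfloor dl^2t\rfloor}$, where
\[M^l_n:=Y^l_n-\sum_{m<n}b(Y^l_m)\]
is a martingale with increments bounded by $2/l$. By the last identity in \eqref{geom}, an increment made from a point off $\partial\Delta$ has conditional covariance $(dl^2)^{-1}\mathrm{Id}$. By \eqref{visits}, the remaining increments alter the sum of the conditional covariances up to step $dl^2T$ by at most $C_T/l$ in mean. Hence $W^l$ converges in distribution to a Brownian motion $W$ started from $x$.

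\emph{Comparison.} By Skorokhod's representation theorem and the continuity of $W$, we may suppose that $\varepsilon_l:=\sup_{t\leq T}|W^l_t-W_t|\to0$ almost surely, for every $T$. (On the new probability space, $K^l$ is sampled from its conditional law given $W^l$. What follows is pathwise, so no common filtration is required.) Let $X^\Delta=W+K$ be the reflection of $W$, and consider
\[D:=K^l-K=(Z^l-X^\Delta)-(W^l-W).\]
This process starts from zero, and is continuous and of locally bounded variation. Taking $z=X^\Delta_s$ in \eqref{normal} and $z=Z^l_s$ in \eqref{skor} shows that $\int_0^t\langle Z^l_s-X^\Delta_s,dD_s\rangle\leq0$. Therefore, for $t\leq T$,
\begin{equation}\label{tanaka}
|D_t|^2=2\int_0^t\langle D_s,dD_s\rangle\leq-2\int_0^t\langle W^l_s-W_s,dD_s\rangle\leq2\varepsilon_l\left(|K^l|_T+|K|_T\right).
\end{equation}
Since $\E|K^l|_T\leq C_T$, the right-hand side tends to zero in probability, and hence so does $\sup_{t\leq T}|Z^l_t-X^\Delta_t|$.
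\end{proof}

To control the times $T^l_n$, we need only the following rough substitute for \cite[Lemmas 3.4 and 3.5]{CHK}. It rests on the same ideas of shorting and self-similarity.

\begin{lemma}\label{diam}
For every $l\geq2$, we have $1+d^{-1}\leq\rho_l\leq l$ and $\sup_{x,y}R^l(x,y)\leq2dl$.
\end{lemma}

\begin{proof}
In $V_1^l$, the points $v_0$ and $v_1$ have degree $d$ and are not adjacent. By \eqref{trace}, the function $\mathbf{1}_{\{v_0\}}-\mathbf{1}_{\{v_1\}}$ on $V_1^l$ thus has an extension of energy $4d\rho_l/(d+1)$. This is at least $4$ by \eqref{res}, so $\rho_l\geq1+d^{-1}$.

Next, \eqref{ss} implies that $R^l(\psi(x),\psi(y))\leq R^l(x,y)/\rho_l$ for $\psi\in\Psi^l$. In particular, neighbours in $V_1^l$ are at resistance distance at most $1/\rho_l$. Every $y\in V_1^l$ is within $l$ steps of $0$, so $R^l(0,y)\leq l/\rho_l$. Taking $y=v_1$ gives $\rho_l\leq l$. Finally, let $r:=\sup_xR^l(0,x)<\infty$. Any point of $\SG$ has the form $\psi(x)$, and the triangle inequality through $\psi(0)$ yields $r\leq(l+r)/\rho_l$. Hence $r\leq l/(\rho_l-1)\leq dl$.
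\end{proof}

\begin{propn}\label{clock}
For every $T\in\mathbb{N}$,
\[\E\max_{n\leq dl^2T}\left|\frac{T^l_n}{\tau^l}-\frac n{dl^2}\right|\leq C_Tl^{-1/2}.\]
\end{propn}

\begin{proof}
Put $\theta:=\tau^l/(dl^2)=1/(2d\rho_lN_l)$. We apply \eqref{green} twice. First, take $A=V_1^l$ and a starting point $z\notin A$. Then $0\leq h\leq1$, and $h$ vanishes outside the cell containing $z$, so $\int h\,d\mu^l\leq1/N_l$. As $h$ takes both of the values $0$ and $1$ on that cell, \eqref{ss}, \eqref{res} and Lemma \ref{diam} give $\En(h)\geq\rho_l/(2dl)$. Thus
\begin{equation}\label{t0}
\sup_{z\in\SG}\E_zT^l_0\leq Cl\theta.
\end{equation}

Second, take a starting point $y\in V_1^l$ and $A=V_1^l\setminus\{y\}$, so that $\sigma_A=T^l_1$. Let $h_i$ be the least energy extension of $\mathbf{1}_{\{v_i\}}$ from $V_0$. By \eqref{trace}, $\En(h_i)=2d/(d+1)$. Since $\sum_ih_i=1$, symmetry gives $\int h_i\,d\mu^l=1/(d+1)$. Now $h$ is a copy of some $h_i$ on each of the cells containing $y$, of which there are $m$ say, and is zero elsewhere. So, for every $y\in V_1^l$,
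\[\E_yT^l_1=\frac{m/((d+1)N_l)}{2dm\rho_l/(d+1)}=\theta.\]
Together with \eqref{t0}, this shows that $\sup_z\E_z\sigma_A\leq Cl\theta+\theta$. The Markov property then yields
\[\E_y\left((T^l_1)^2\right)=2\,\E_y\int_0^{\sigma_A}\E_{X^l_s}(\sigma_A)\,ds\leq Cl\theta^2.\]
Consequently, $T^l_n-T^l_0-n\theta$ is a martingale whose second moment is at most $Cnl\theta^2$. By Doob's inequality and \eqref{t0}, we obtain $\E\max_{n\leq dl^2T}|T^l_n-n\theta|\leq C_Tl^{3/2}\theta$. It remains to divide by $\tau^l=dl^2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu(t)$ be the largest $n$ with $T^l_n\leq\tau^lt$, or zero if there is none, and put $\gamma^l(t):=\nu(t)/(dl^2)$. By path continuity, $X^l_{\tau^lt}$ and $Y^l_{\nu(t)}$ lie in a common cell, and so
\[\left|X^l_{\tau^lt}-Z^l_{\gamma^l(t)}\right|\leq l^{-1}.\]
If the maximum in Proposition \ref{clock} is less than $\delta\in(0,1)$, then $|\gamma^l(t)-t|\leq\delta+(dl^2)^{-1}$ for all $t\leq T-1$. Thus $\gamma^l$ converges to the identity, locally uniformly in probability. Since the limit in Proposition \ref{walk} is continuous, it follows that $X^l_{\tau^lt}-Z^l_t\to0$ in the same sense. Hence $(X^l_{\tau^lt})_{t\geq0}$ converges in distribution to $X^\Delta$ in the Skorokhod topology, which on continuous paths is the topology of locally uniform convergence.
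\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec4}

Theorem \ref{main} gives convergence of the averages of the heat kernel over the pieces of a fixed partition of $\Delta$. We will check that the heat kernel is close to these averages in $L^2$. Norms and inner products in this section are taken with respect to $\mu^l$, and we assume that $l\geq9$.

It is convenient to use the affine coordinates $s_i:=\lambda_0+\dots+\lambda_{i-1}$, $1\leq i\leq d$. In these,
\[\Delta=\{s:\:0\leq s_1\leq\dots\leq s_d\leq1\},\]
and the maps in $\Psi^l$ are $\psi_a(s)=(s+a)/l$, where $a$ runs over the non-decreasing vectors in $\Lambda:=\{0,\dots,l-1\}^d$. For general $a\in\Lambda$, set $\psi_a:=\psi_{a^*}$, where $a^*$ is the non-decreasing rearrangement of $a$. In this way, each cell receives at most $d!$ labels from $\Lambda$. Moreover, labels that are adjacent in $\mathbb{Z}^d$ give cells with a common vertex. Indeed, adding one to a coordinate of $a$ adds a coordinate vector $e_i$ to $a^*$, and $e_i=s(v_{i-1})-s(v_i)$.

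For $k\geq1$ and non-decreasing $j\in\{0,\dots,k-1\}^d$, let
\[U_j:=\left\{s\in\Delta:\:\min\{\lfloor ks_i\rfloor,k-1\}=j_i\text{ for all }i\right\}.\]
Up to its boundary, $U_j$ is the intersection of $\Delta$ with the cube $Q_j:=(j+[0,1]^d)/k$. These sets partition $\Delta$, and each has positive volume and a boundary of volume zero. Let $\Pi_k$ be conditional expectation under $\mu^l$ given this partition.

\begin{lemma}\label{poinc}
If $1\leq k\leq\sqrt l$, then $\mu^l(U_j)\geq ck^{-d}$ for every $j$, and
\[\|f-\Pi_kf\|_2^2\leq Ck^{-2}\tau^l\En(f),\qquad\forall f\in\mathcal{F}^l.\]
\end{lemma}

\begin{proof}
Put $J_a:=(a+[0,1]^d)/l$, so that the cell labelled $a$ lies in $J_{a^*}$. Since $l/k\geq3$, at least $(l/k-2)^d\geq(l/(3k))^d$ of the cubes $J_a$ lie in the interior of $Q_j$. If $J_a$ does, then so does $J_{a^*}$, because rearrangement preserves coordinatewise inequalities and $j^*=j$. Hence $U_j$ contains at least $(l/(3k))^d/d!$ cells. As $N_l\leq l^d$, this proves the first claim.

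For the second, let $B_j:=\{a\in\Lambda:J_a\cap Q_j\neq\emptyset\}$. This is a box with at most $2l/k$ points along each side, and the cells that it labels cover $U_j\cap\SG$. Write $F(a):=f(\psi_a(v_0))$ and $G(a):=\En(f\circ\psi_a)$. If $a$ and $a'$ are adjacent, written $a\sim a'$, then passing through the common vertex of their cells and using \eqref{res} on $V_0$ gives $(F(a)-F(a'))^2\leq2G(a)+2G(a')$. So, with $F_j$ the mean of $F$ over $B_j$,
\[\sum_{a\in B_j}(F(a)-F_j)^2\leq\frac{4l^2}{k^2}\sum_{a,a'\in B_j:\:a\sim a'}(F(a)-F(a'))^2\leq\frac{Cl^2}{k^2}\sum_{a\in B_j}G(a).\]
(The first step is the Poincar\'e inequality for a box in $\mathbb{Z}^d$. It follows from Cauchy--Schwarz in one dimension, and then from subadditivity of variance under product measures.) On the cell labelled $a$, Lemma \ref{diam} gives $(f-F(a))^2\leq2dl\,G(a)$. Since $l\leq l^2/k^2$, we deduce that
\[\int_{U_j}(f-\Pi_kf)^2d\mu^l\leq\int_{U_j}(f-F_j)^2d\mu^l\leq\frac{Cl^2}{k^2N_l}\sum_{a\in B_j}G(a).\]
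Each label belongs to at most $2^d$ boxes, and $\sum_{a\in\Lambda}G(a)\leq d!\,\En(f)/\rho_l$ by \eqref{ss}. Summing over $j$ and recalling \eqref{tau} completes the proof.
\end{proof}

Write $q^l_t:=p^l_{\tau^lt}$. Combining the lemma with \eqref{spec}, we have, for $k\leq\sqrt l$,
\begin{equation}\label{approx}
\left\|q^l_t(x,\cdot)-\Pi_kq^l_t(x,\cdot)\right\|_2^2\leq\frac{C_0}{k^2t}\,q^l_t(x,x),
\end{equation}
where $C_0\geq1$ is a fixed constant depending only on $d$. Any bound on $q^l_t(x,x)$ that is uniform in $l$ and $x$ will now suffice, and one can be extracted from \eqref{approx} itself.

\begin{lemma}\label{diag}
For all $x\in\SG$ and $t\in(0,1]$, we have $q^l_t(x,x)\leq Ct^{-(d+1)}$.
\end{lemma}

\begin{proof}
Let $u:=q^l_t(x,\cdot)$, $g(t):=q^l_t(x,x)$ and $\phi(t):=t^{d+1}g(t)$. Lemma \ref{diam} shows that $1/\tau^l\leq2l^{d-1}$. Since $u$ has mean one, the same lemma, \eqref{res} and \eqref{spec} give
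\[(g(t)-1)^2\leq2dl\,\En(u)\leq Cl^dt^{-1}g(t).\]
Hence $g(t)\leq2+Cl^d/t$, and so
\begin{equation}\label{crude}
\phi(t)\leq2+C(lt)^d,\qquad\forall t\in(0,1].
\end{equation}
In particular, $\Phi:=\sup_{t\in(0,1]}\phi(t)$ is finite.

Set $\kappa:=2^{d+2}C_0$ and let $t\leq1/2$. If $t<4\kappa/l$, then $\phi(2t)\leq C$ by \eqref{crude}. Otherwise, $k:=\lceil(\kappa/t)^{1/2}\rceil$ is at most $\sqrt l$. The volume bound of Lemma \ref{poinc} then gives $\|\Pi_ku\|_2^2\leq\|\Pi_ku\|_\infty\leq Ck^d$, and so, by \eqref{approx},
\[g(2t)=\|u\|_2^2=\|u-\Pi_ku\|_2^2+\|\Pi_ku\|_2^2\leq2^{-(d+2)}g(t)+Ct^{-d/2}.\]
In both cases, $\phi(2t)\leq\frac12\Phi+C$. Taking the supremum over $t\leq1/2$ yields $\Phi\leq2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By compactness and the continuity of $p^\Delta$, it is enough to show that $q^l_{2t_l}(x_l,y_l)\to p^\Delta_{2t}(x,y)$ whenever $t_l\to t>0$ and $x_l,y_l\in\SG$ converge to $x,y$. Let $u_l:=q^l_{t_l}(x_l,\cdot)$ and $w_l:=q^l_{t_l}(y_l,\cdot)$, so that $q^l_{2t_l}(x_l,y_l)=\langle u_l,w_l\rangle$. Fix $k$. The on-diagonal heat kernel is non-increasing in time, so \eqref{approx} and Lemma \ref{diag} imply that, for all large $l$,
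\[\left|\langle u_l,w_l\rangle-\langle\Pi_ku_l,\Pi_kw_l\rangle\right|=\left|\langle u_l-\Pi_ku_l,w_l-\Pi_kw_l\rangle\right|\leq C_tk^{-2}.\]
As $\mu^l$ gives equal mass to each cell, a Riemann sum approximation shows that $\mu^l\to\mu^\Delta$ weakly. Neither $\mu^\Delta$ nor the law of $X^\Delta_t$ charges $\partial U_j$. Hence, by Theorem \ref{main},
\begin{align*}
\langle\Pi_ku_l,\Pi_kw_l\rangle&=\sum_j\frac{\Prob_{x_l}(X^l_{\tau^lt_l}\in U_j)\,\Prob_{y_l}(X^l_{\tau^lt_l}\in U_j)}{\mu^l(U_j)}\\
&\to\sum_j\frac{\Prob_x(X^\Delta_t\in U_j)\,\Prob_y(X^\Delta_t\in U_j)}{\mu^\Delta(U_j)}
\end{align*}
as $l\to\infty$. Finally, let $k\to\infty$. The error $C_tk^{-2}$ vanishes and, by the uniform continuity of $p^\Delta_t$, the last sum converges to
\[\int_\Delta p^\Delta_t(x,z)\,p^\Delta_t(y,z)\,\mu^\Delta(dz)=p^\Delta_{2t}(x,y).\qedhere\]
\end{proof}

\end{document}
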